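\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Finite extensions of affine vertex algebras\\ and their associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Arakawa \cite{A1} attached to a vertex algebra $V$ an affine Poisson variety $X_V$, its associated variety. In their work on collapsing levels, Arakawa, van Ekeren and Moreau \cite{AvEM} met $W$-algebras that are finite extensions of affine vertex algebras. They conjectured that the variety of a finite extension always dominates the variety of the subalgebra. We prove this for extensions of affine vertex algebras at all non-critical levels, and for a somewhat wider class. For the calculus of vertex operators we refer to \cite{FHL}.

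Our vertex operator algebras (VOAs) are defined over $\C$ and graded by $\frac1e\Z_{\geq0}$ for some integer $e\geq1$. Their weight spaces are finite dimensional, and the weight zero space is $\C\vac$. Modules are ordinary modules. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and $T=L_{-1}$. For $m\geq2$, let $C_m(W)$ be the span of the vectors $a_{(-m)}b$ in a VOA $W$. The points of $X_W$ are the characters of the Poisson algebra $R_W=W/C_2(W)$, and we regard them as linear forms on $W$. A VOA is {\it quasi-lisse} if $R_W$ is finitely generated and $X_W$ has finitely many symplectic leaves \cite{AK}. For a $V$-module $N$, let $C_1(N)$ be the span of the vectors $v_{(-1)}n$ with $v\in V$ of positive weight. The module is {\it $C_1$-cofinite} if $C_1(N)$ has finite codimension.

A VOA is {\it affine} if it is generated by the weight one currents of a reductive Lie algebra $\g$ and its conformal vector is the Sugawara vector $\frac12\sum_\alpha x^\alpha_{(-1)}x_\alpha$. Here $\sum x^\alpha\otimes x_\alpha$ is a symmetric invariant tensor in $\g\otimes\g$. We call $W$ a {\it finite extension} of a subalgebra $V$ if the two have the same conformal vector and $W$ is a direct sum of finitely many simple $V$-modules. Restriction of linear forms gives a Poisson morphism $\pi:X_W\to X_V$.

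\bigskip
\noindent
{\bf Conjecture} (\cite{AvEM}; see also \cite[Conjecture C]{ADFLM}) \
For a finite extension $W$ of $V$, the morphism $\pi$ is dominant.
\bigskip

Our result is the following.

\begin{thm}
Let $W$ be a finite extension of $V$. If $V$ is affine, then $\pi:X_W\to X_V$ is finite and surjective.

More generally, the same conclusion holds if $V$ contains a subalgebra $A\otimes Q$ with the same conformal vector, where $A$ is affine, $Q$ is quasi-lisse, and
$$W=\bigoplus_{i=1}^s M_i\otimes N_i$$
with simple $A$-modules $M_i$ and simple $C_1$-cofinite $Q$-modules $N_i$. Either of $A$ and $Q$ may be $\C$.
\end{thm}

\noindent
{\bf Corollary} \
{\it In the situation of Theorem 1, $\dim X_V=\dim X_W$, and $V$ is quasi-lisse if and only if $W$ is.}
\bigskip

For instance, take a conformal embedding with finite decomposition of an affine VOA in another affine VOA or in a $W$-algebra. The associated variety of the subalgebra is then the image of the larger variety in $\g^*$. No admissibility of the level is needed. We do not prove the conjecture for every $V$, and we say at the end what is missing.

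The general results known to us concern orbifolds. Miyamoto \cite{M} showed that $C_2$-cofiniteness passes to the fixed points of a finite solvable group. Riesen \cite{R} recently proved $X_{W^G}=X_W/G$ for every finite group $G$ and every simple, strongly finitely generated $W$; see also \cite{GS} for permutation orbifolds. A conformal embedding need not come from a group, so these results do not apply to it. Arakawa \cite{A2} and Villarreal \cite{Vi} studied the associated varieties of modules over admissible and quasi-lisse algebras. Such results describe $W$ as a $V$-module. They do not control $C_2(W)$, which also contains products of two elements outside $V$.

Our plan loosely resembles the proof of the quantum Galois correspondence by Hanaki, Miyamoto and Tambara \cite{HMT}. They factor out the action of $W^G$, so that only a finite dimensional space remains of $W$. They show that the vertex operator induces products on this space. The problem then becomes one about the algebra of functions on $G$, which they solve with its primitive idempotents. We factor out the action of $V$ at a point $p\in X_V$. What remains is a finite dimensional space $F$, which contains all points of $X_W$ above $p$. The behaviour of $Y(a,z)c$ as $z\to\infty$ serves as the product. With no group at hand, we instead use multiplication with an element of extreme weight for $T$.

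Several tools are borrowed. Differential equations are derived from $C_1$-cofiniteness as in \cite{N,H}. In the affine case they are the Knizhnik--Zamolodchikov equations with the extra constant term of \cite{FMTV}. Lemma 3 is the classical cone argument of asymptotic integration, see \cite{HW}, and the change of gauge near the end is the Kazhdan grading. We also need the following theorem of Li. Let $E_m$ be the span of the vectors $a^1_{(-1-k_1)}\cdots a^j_{(-1-k_j)}b$ in $W$ with $j\geq1$, $k_i\geq0$ and $\sum k_i\geq m$.

\begin{thm}[{\cite[Sections 2 and 3]{L}}]
We have $E_0=W$ and $E_1=C_2(W)$, and $a_{(-1)}b\in E_{i+j}$ for $a\in E_i$, $b\in E_j$. For each $d\geq2$, we have $E_m\subseteq C_d(W)$ once $m$ is large enough.
\end{thm}

We work under the second, more general assumption of Theorem 1. The lowest weight space $M_i^0$ of $M_i$ is a finite dimensional simple $\g$-module. It is killed by the positive modes of $\g$, and it generates $M_i$ under the negative modes. Choose finite dimensional graded subspaces $N_i^0$ with $N_i=N_i^0+C_1(N_i)$, and put $U=\bigoplus_i M_i^0\otimes N_i^0$. Then
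\begin{equation}\label{c1}
W=U+C_1(W)
\end{equation}
for $W$ as a module over $A\otimes Q$, and hence also over $V$. By induction on the weight, $U$ generates $R_W$ as a module over $R_{A\otimes Q}$ and over $R_V$. Likewise $R_V$ is finite over $R_{A\otimes Q}$, because $V$ is a direct summand of $W$. So $\pi$ is a finite morphism of affine varieties, and its image is the zero set of the graded subspace $V\cap C_2(W)$.

Fix $p\in X_V$. Let $F$ be the space of linear forms $\psi$ on $W$ such that
\begin{equation}\label{fibre}
\psi(v_{(-1)}a)=p(v)\psi(a)\qquad(v\in V,\ a\in W).
\end{equation}
Thus $F=H^*$, where $H$ is the quotient of $W$ by the span of the vectors $v_{(-1)}a-p(v)a$. By (\ref{c1}), $U$ spans $H$, so $F$ is finite dimensional. It is nonzero, since it contains the composite of $p$ with a $V$-linear projection of $W$ onto $V$. As $p(Tv)=0$, every $\psi\in F$ vanishes on $v_{(-n)}W$ for $n\geq2$, and $T$ acts on $H$ and on $F$. We call
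$$f_\psi(a,c)=\psi(Y(a,z)c)$$
the {\it two-point functions} of $\psi$.

It is enough to find a nonzero $\psi\in F$ whose two-point functions are Laurent polynomials of degree bounded independently of $a$ and $c$. Indeed, such a $\psi$ vanishes on some $C_d(W)$. If $v\in V\cap C_2(W)$, Theorem 2 gives $v_{(-1)}^mW\subseteq C_d(W)$ for large $m$. Then $p(v)^m\psi=0$ by (\ref{fibre}), so $p(v)=0$. Hence $p$ lies in the image of $\pi$.

Put $P=\sum_\alpha p(x^\alpha)x_\alpha\in\g$. The image of $\pi$ is stable under $p\mapsto p\circ e^{i\theta L_0}$. This substitution multiplies $P$ by $e^{i\theta}$, and it does the same to the eigenvalues of $T$ on $F$. We may therefore assume:
\begin{equation}\label{gen}
\begin{array}{l}
\mbox{neither $T$ on $F$ nor $P$ on $U$ has a nonzero}\\
\mbox{purely imaginary eigenvalue.}
\end{array}
\end{equation}

Call a function of a real variable $w$ {\it subexponential} if it is $O(e^{\varepsilon w})$ as $w\to+\infty$ for every $\varepsilon>0$. The main step is to find a form in $F$ with subexponential two-point functions. We shall derive it from a statement in which no vertex algebra appears. Its setting is as follows.

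\bigskip
\noindent
{\bf Hypotheses (H)} \
Let $E$ be a finite dimensional normed complex vector space with endomorphisms $T_1$ and $T_2$. Let $\rho$ be a real number such that all eigenvalues of $T_1$ have real part at most $\rho$. Let $y(z,w)\in E$ be a smooth function of real $z,w$ on the region $R:=\min(w,z-w)\geq R_0$, and let $\nu(z)$ be a positive function for large real $z$. Assume:

\smallskip
\noindent
(a) $\partial_zy=T_1y+O(\|y\|/R)$ and $\partial_wy=T_2y+O(\|y\|/R)$;

\noindent
(b) $\log\nu(z)=\rho z+o(z)$;

\noindent
(c) for each $r\geq R_0$, $\|y(w+r,w)\|=O(\nu(w))$ as $w\to\infty$;

\noindent
(d) along some sequence $z_k\to\infty$, the functions $y(z_k,w)/\nu(z_k)$ and their $w$-derivatives converge locally uniformly in $w$. We denote the limit function by $\eta(w)$.
\bigskip

We now produce such data from $W$. For $\psi\in F$ and $n=2,3$, put
$$\langle a_1,\dots,a_n\rangle(z_1,\dots,z_n)=\sum_\Delta\psi_\Delta\big(Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\big),$$
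where $\psi_\Delta$ is the component of $\psi$ on $W_\Delta$. For homogeneous $a_i$ of total weight $|a|$, the term with index $\Delta$ is the expansion of a homogeneous rational function of degree $\Delta-|a|$. We identify it with that function. Its poles lie on the diagonals, and their order is bounded independently of $\Delta$. It is symmetric in the pairs $(a_i,z_i)$, and applying $\partial/\partial z_i$ has the effect of replacing $a_i$ by $Ta_i$. Note that $f_\psi(a,c)=\langle a,c\rangle(z,0)$.

Let $v\in V$. Split $Y(v,z)=Y_+(v,z)+Y_-(v,z)$ into nonnegative and negative powers of $z$. Then
$$Y(v_{(-1)}a,z)=Y_+(v,z)Y(a,z)+Y(a,z)Y_-(v,z),$$
and $\psi\circ Y_+(v,z)=p(v)\psi$. Moving $Y_-$ to the right with the commutator formula, we obtain
\begin{equation}\label{ward}
\begin{split}
\langle v_{(-1)}a_1,a_2,\dots\rangle={}&p(v)\langle a_1,a_2,\dots\rangle\\
&+\sum_{i>1}\sum_{j\geq0}(z_1-z_i)^{-j-1}\langle a_1,\dots,v_{(j)}a_i,\dots\rangle .
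\end{split}
\end{equation}
By symmetry, the same rule holds in every slot. Fix a homogeneous basis $S$ of $U$, and let $G_n$ be the vector with entries $\langle s_1,\dots,s_n\rangle$, $s_i\in S$. We give it the maximum norm.

\begin{lem}
Each $\langle a_1,\dots,a_n\rangle$ is a linear combination of the entries of $G_n$, with coefficients that are polynomials in the $(z_i-z_j)^{-1}$. The series defining it converges locally uniformly where the $z_i$ are distinct.
\end{lem}

{\it Proof.}
Let the $a_i$ be homogeneous. By (\ref{c1}), each $a_i$ is an element of $U$ plus a sum of vectors $v_{(-1)}a'$ of the same weight, with $\wt v>0$. In (\ref{ward}) the total weight drops by $\wt v$ in the first term on the right, and by $j+1$ in the other terms. Induction on $|a|$ proves the first assertion. It also shows that the coefficient of $\langle s_1,\dots,s_n\rangle$ has homogeneous components of degree at least $|s|-|a|$.

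For the second assertion, fix $z=(z_1,\dots,z_n)$ and consider the formal series $g(t)=\sum_\Delta g_\Delta t^\Delta$ with entries $t^{|s|}\langle s_1,\dots,s_n\rangle(tz)$. Apply the first assertion to the tuples $(s_1,\dots,Ts_i,\dots,s_n)$. By the bound on degrees,
$$t\,\frac{dg}{dt}=\sum_{0\leq j\leq J}B_j(z)\,t^j\,g,\qquad j\in\tfrac1e\Z,$$
where the matrices $B_j$ are holomorphic off the diagonals. So
$$(\Delta-B_0)g_\Delta=\sum_{0<j\leq J}B_jg_{\Delta-j}.$$
For $z$ in a compact set and $\Delta$ large, this gives $\|g_\Delta\|\leq(C/\Delta)\max_{0<j\leq J}\|g_{\Delta-j}\|$. Hence $\sum_\Delta g_\Delta$ converges uniformly on that set.
\hfill$\Box$
\bigskip

In particular $\partial G_n/\partial z_i$ is the product of $G_n$ with a matrix that is bounded whenever $R=\min_{i\neq j}|z_i-z_j|$ is bounded away from zero. Choose vectors of $W$ whose images form a basis of $H$. Let $y_n(z_1,\dots,z_n)\in F^{\otimes n}$ be the multilinear form on $H$ that agrees with $\langle\,\cdot,\dots,\cdot\,\rangle$ on tuples of these vectors. By (\ref{ward}) and Lemma 1, a function $\langle a_1,\dots,a_n\rangle$ with one entry of the form $v_{(-1)}a-p(v)a$ is $O(\|G_n\|/R)$ for $R\geq1$. Hence, for fixed $a_1,\dots,a_n$,
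$$\langle a_1,\dots,a_n\rangle=y_n(a_1\otimes\cdots\otimes a_n)+O(\|G_n\|/R).$$
Taking the $a_i$ in $S$, we see that $\|G_n\|$ and $\|y_n\|$ are comparable when $R$ exceeds a suitable $R_0$. In that region we therefore have
\begin{equation}\label{approx}
\begin{split}
\langle a_1,\dots,a_n\rangle&=y_n(a_1\otimes\cdots\otimes a_n)+O(\|y_n\|/R),\\
\partial y_n/\partial z_i&=T_iy_n+O(\|y_n\|/R),
\end{split}
\end{equation}
where $T_i$ denotes $T$ acting on the $i$-th factor of $F^{\otimes n}$.

The next lemma is where the associativity of $W$ itself enters. It says that two nearby points grow no faster than a single point.

\begin{lem}
For each $r>0$ there is a constant $C_r$ such that
$$\|G_3(\zeta_1,\zeta_2+u,\zeta_2)\|\leq C_r\|G_2(\zeta_1,\zeta_2)\|$$
whenever $|u|=r$ and $|\zeta_1-\zeta_2|\geq3r$.
\end{lem}

{\it Proof.}
By associativity and Lemma 1,
\begin{equation}\label{ope}
\langle a,b,c\rangle(\zeta_1,\zeta_2+u,\zeta_2)=\sum_{n\geq-K}u^n\,\langle a,b_{(-n-1)}c\rangle(\zeta_1,\zeta_2)
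\end{equation}
for $0<|u|<|\zeta_1-\zeta_2|$, where $K$ depends only on $b$ and $c$. Let $m$ be the maximum of $\|G_3\|$ on $|u|=r$. On the annulus $r\leq|u|\leq2r$ the three points are at distance at least $r$ from each other. So the differential equation in $u$ gives $\|G_3\|\leq Cm$ on $|u|=2r$, with $C$ depending only on $r$. By Cauchy's estimate, the terms of (\ref{ope}) with $n>n_0$ contribute at most $2^{-n_0}Cm$ to $\|G_3\|$ on $|u|=r$. Fix $n_0$ with $2^{-n_0}C\leq\frac12$. By Lemma 1, the finitely many remaining terms contribute at most $C'\|G_2(\zeta_1,\zeta_2)\|$. Thus $m\leq2C'\|G_2(\zeta_1,\zeta_2)\|$.
\hfill$\Box$
\bigskip

Let $\lambda$ be an eigenvalue of $T$ on $F$ with the largest real part $\rho$. From now on let $\psi$ be an eigenvector for $\lambda$. Set
$$E=F^{\otimes3},\qquad y(z,w)=y_3(z,w,0),\qquad \nu(z)=\|y_2(z,0)\|.$$
Condition (a) is part of (\ref{approx}). The upper bound in (b) follows from (\ref{approx}) and Gronwall's inequality. The lower bound follows from $f_\psi(a,\vac)=e^{\lambda z}\psi(a)$. Condition (c) is Lemma 2 with $\zeta_1=0$ and $\zeta_2=w$, combined with symmetry.

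For (d), choose $z_k\to\infty$ such that $y_2(z_k,0)/\nu(z_k)$ converges to a unit vector $\ell\in F\otimes F$. By (\ref{approx}),
$$\langle a,c\rangle(z_k,0)/\nu(z_k)\longrightarrow\ell(a\otimes c)\qquad(a,c\in W).$$
Put $\psi_a=\ell(a\otimes\,\cdot\,)\in F$. This is the product of $\psi$ with $a$ that we announced in the introduction. Lemma 2 with $\zeta_1=z_k$ and $\zeta_2=0$ shows that $w^K\langle a,b,c\rangle(z_k,w,0)/\nu(z_k)$ is bounded on each disc in the $w$-plane for large $k$. By (\ref{ope}) its Taylor coefficients converge. Therefore
\begin{equation}\label{limit}
\langle a,b,c\rangle(z_k,w,0)/\nu(z_k)\longrightarrow\psi_a(Y(b,w)c)
\end{equation}
locally uniformly for $w\in\C\setminus\{0\}$, together with all derivatives. This gives (d), so Hypotheses (H) hold. Moreover, (\ref{approx}) and (\ref{limit}) give
\begin{equation}\label{dom}
\psi_a(Y(b,w)c)=O(\|\eta(w)\|)\qquad(w\geq R_0).
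\end{equation}

Here is the analytic statement that we need.

\begin{thm}
Under Hypotheses {\rm(H)}, the function $\eta$ is subexponential.
\end{thm}

We prepare a lemma for its proof. Given an endomorphism $D$ of $E$, write $E=E_+\oplus E_-$. Here $E_+$ is the sum of the generalized eigenspaces whose eigenvalues have positive real part, and $E_-$ is the sum of the others. Let $\delta>0$ be such that the eigenvalues on $E_+$ have real part at least $4\delta$.

\begin{lem}
Let $0<\varepsilon\leq\delta$; if $D$ is diagonalizable, $\varepsilon=0$ is also allowed. There is a Hermitian norm on $E$ with the following property. Let $x(t)$ be a $C^1$ curve on an interval beginning at $t_0$, with $\|x'-Dx\|\leq\beta(t)\|x\|$ for a continuous function $\beta\leq\delta/2$.

\noindent
{\rm(i)} If $\|x_+(t_0)\|>\|x_-(t_0)\|$, then $\|x_+(t)\|\geq e^{\delta(t-t_0)}\|x_+(t_0)\|$.

\noindent
{\rm(ii)} If $\|x_+\|\leq\|x_-\|$ on the whole interval, then
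$$\|x(t)\|\leq\sqrt2\,\|x(t_0)\|\exp\int_{t_0}^t(\varepsilon+2\beta).$$
\end{lem}

{\it Proof.}
Rescale a Jordan basis and declare it orthonormal. In this way we can arrange that $E_+\perp E_-$, that $\re(Dx,x)\geq3\delta\|x\|^2$ on $E_+$, and that $\re(Dx,x)\leq\varepsilon\|x\|^2$ on $E_-$. As long as $\|x_+\|>\|x_-\|$, we have $\|x\|^2\leq2\|x_+\|^2$, and so
$$\tfrac12\big(\|x_+\|^2-\|x_-\|^2\big)'\geq(3\delta-\varepsilon-2\beta)\|x_+\|^2>0,$$
$$\tfrac12\big(\|x_+\|^2\big)'\geq(3\delta-2\beta)\|x_+\|^2\geq\delta\|x_+\|^2.$$
The first line shows that the inequality $\|x_+\|>\|x_-\|$ persists, and the second then gives (i). In case (ii) we have $\frac12(\|x_-\|^2)'\leq(\varepsilon+2\beta)\|x_-\|^2$.
\hfill$\Box$
\bigskip

{\it Proof of Theorem 3.}
Take $D=T_2$ and $0<\varepsilon\leq\delta$, and use the norm of Lemma 3. By (a), there is $R_1$ such that the curves $w\mapsto y(z_k,w)$ satisfy the assumption of the lemma on $[R_1,z_k/2]$, with $\beta(w)=C/w$. By (d), the curve $\eta$ satisfies it on $[R_1,\infty)$.

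Suppose that $\|\eta_+(w_0)\|>\|\eta_-(w_0)\|$ for some $w_0\geq R_1$. For large $k$, the vector $y(z_k,w_0)$ satisfies the same inequality, and its component in $E_+$ has norm at least $\frac12\|\eta_+(w_0)\|\,\nu(z_k)$. Lemma 3(i) and (b) give
$$\log\|y(z_k,z_k/2)\|\geq(\rho+\delta/2)z_k+o(z_k).$$

We now reach the same point along another path. Put $w=z_k/2$. If $r$ is a sufficiently large constant, then (a) and Gronwall's inequality, applied in $z$ on $[w+r,2w]$, give
$$\|y(2w,w)\|\leq Ce^{(\rho+\delta/4)w}\|y(w+r,w)\|.$$
Together with (c) and (b), this yields
$$\log\|y(z_k,z_k/2)\|\leq(\rho+\delta/8)z_k+o(z_k),$$
which contradicts the previous bound.

So $\|\eta_+\|\leq\|\eta_-\|$ on $[R_1,\infty)$, and Lemma 3(ii) gives $\eta(w)=O(w^{2C}e^{\varepsilon w})$. Since $\varepsilon$ was arbitrary, $\eta$ is subexponential.
\hfill$\Box$
\bigskip

We return to Theorem 1. By Theorem 3 and (\ref{dom}), the two-point functions of every $\psi_a$ are subexponential. The relation $\psi\circ T=\lambda\psi$ gives $\ell(Ta\otimes c)+\ell(a\otimes Tc)=\lambda\,\ell(a\otimes c)$, that is,
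$$\psi_a\circ T=\psi_{(\lambda-T)a}.$$
So the forms $\psi_a$ make up a nonzero $T$-stable subspace of $F$. It is a quotient of $H$, on which $T$ acts as $\lambda-T$ acts on $H$. Let $\varphi$ be an eigenvector in this subspace, with eigenvalue $\mu$. Then $\lambda-\mu$ is an eigenvalue of $T$ on $H$, so $\re\mu\geq0$ by the choice of $\lambda$. On the other hand, $\varphi(Y(b,w)\vac)=e^{\mu w}\varphi(b)$ is subexponential, so $\re\mu\leq0$. By (\ref{gen}), $\mu=0$. Skew symmetry now gives
$$\varphi(Y(b,-w)c)=\varphi(Y(c,w)b).$$
We have thus found a nonzero $\varphi\in F$ whose two-point functions are subexponential along both real half-axes.

It remains to show that these functions are Laurent polynomials of bounded degree. Here we use $A$ and $Q$. Let $F^0$ be the space of all linear forms on $W$ that satisfy (\ref{fibre}) for $v\in A\otimes Q$ and have subexponential two-point functions along both real half-axes. It contains $\varphi$ and is finite dimensional by (\ref{c1}). Formula (\ref{ward}) and Lemma 1 apply to its elements, with $A\otimes Q$ in place of $V$. Let $G(z)$ be the linear form
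$$\chi\otimes a\otimes c\longmapsto f_\chi(a,c)\qquad\mbox{on }F^0\otimes U\otimes U.$$
We compute its derivative from $T=L^A_{-1}+L^Q_{-1}$.

For $a,c\in U$ we have $L^A_{-1}a=\sum_\alpha x^\alpha_{(-1)}x_\alpha a$. So (\ref{ward}) gives
\begin{equation}\label{kz}
f_\chi(L^A_{-1}a,c)=f_\chi(Pa,c)+z^{-1}\sum_\alpha f_\chi(x_\alpha a,x^\alpha c).
\end{equation}

Next consider $Q$. The maps $e^{tL_0}$ rescale the Poisson bracket of $R_Q$, so they permute the symplectic leaves of $X_Q$. There are only finitely many leaves, hence each one is preserved. The velocity of the curve $p|_Q\circ e^{tL_0}$ is therefore tangent to a leaf. So there is $u\in Q$ with $p(L_0q)=p(u_{(0)}q)$ for all $q\in Q$.

Put $\mathcal D=L^Q_0-u_{(0)}$, acting on $W$. It commutes with the modes of $A$. For $q\in Q$ we have $[\mathcal D,q_{(-1)}]=(\mathcal Dq)_{(-1)}$ and $p(\mathcal Dq)=0$. So for $\chi\in F^0$, the form $\chi\circ\mathcal D$ satisfies (\ref{fibre}) for $v\in A$ and for $v\in Q$. The formula for the modes of a normally ordered product then gives (\ref{fibre}) for all $v\in A\otimes Q$. From
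$$[\mathcal D,Y(a,z)]=Y(\mathcal Da,z)+zY(L^Q_{-1}a,z)$$
we get
\begin{equation}\label{ql}
zf_\chi(L^Q_{-1}a,c)=f_{\chi\circ\mathcal D}(a,c)-f_\chi(\mathcal Da,c)-f_\chi(a,\mathcal Dc)
\end{equation}
for all $a,c\in W$. In particular $\chi\circ\mathcal D\in F^0$.

For $a,c\in U$, the vectors $\mathcal Da$ and $\mathcal Dc$ lie in $\bigoplus M_i^0\otimes N_i$. Use (\ref{ward}) with $v\in Q$ only, as in Lemma 1, to express the right side of (\ref{ql}) through $G$. The coefficients are polynomials in $z^{-1}$, and this reduction does not touch the factors $M_i^0$. Adding (\ref{kz}), we obtain
$$G'=G\circ\big(P^{(1)}+z^{-1}B(z^{-1})\big).$$
Here $P^{(1)}$ is $P$ acting on the first copy of $U$, and $B$ is a polynomial whose coefficients commute with the diagonal action of $\g$ on $U\otimes U$.

Let $P=P_s+P_n$ be the Jordan decomposition in $\g$, with the central part included in $P_s$. The Jacobson--Morozov theorem, applied in the centralizer of $P_s$, gives a semisimple $h\in[\g,\g]$ with $[h,P_s]=0$ and $[h,P_n]=2P_n$. We take $h=0$ if $P_n=0$. Let $\gamma=z^{h/2}\otimes z^{h/2}$, acting on $U\otimes U$, and put $\widetilde G=G\circ\gamma$. The operator $\gamma$ commutes with $B$ and with $P_s^{(1)}$, while $\gamma^{-1}P_n^{(1)}\gamma=z^{-1}P_n^{(1)}$. Hence
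\begin{equation}\label{final}
\widetilde G'=D\widetilde G+O(\|\widetilde G\|/|z|)\qquad(|z|\geq1),
\end{equation}
where $D$ is the transpose of $P_s^{(1)}$. It is diagonalizable, and by (\ref{gen}) it has no nonzero purely imaginary eigenvalue. The norms of $G$ and $\widetilde G$ differ by at most a power of $|z|$.

Apply Lemma 3 with $\varepsilon=0$ to (\ref{final}) on a ray $z=te^{i\theta}$, with $e^{i\theta}D$ in place of $D$. We find that $G$ either has polynomial growth on that ray, or grows at least like $e^{\delta t}$ up to a power of $t$. The number $\delta$ can be chosen independently of $\theta$ for $\theta$ near $0$, because zero is the only eigenvalue of $D$ on the imaginary axis.

On the negative real axis $G$ is subexponential, so its growth there is polynomial. Integrating the equation for $G$ along circular arcs gives
$$\|G(te^{i\theta})\|\leq e^{C|\theta|t}\|G(t)\|\qquad(t\geq1),$$
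and $G(t)$ is subexponential. Choose a small $\theta_0>0$ with $C\theta_0<\delta$. Then the second alternative is impossible for $\theta=\pm\theta_0$, so the growth is polynomial on these two rays as well.

The three rays cut the plane into sectors of opening less than $\pi$. By Lemma 1 and the equation for $G$, the function $z^KG(z)$ is entire and of exponential type for a suitable $K$. By the Phragm\'en--Lindel\"of theorem it has polynomial growth in the whole plane. So $G$ is a Laurent polynomial. By Lemma 1, every two-point function of $\varphi$ is a combination of entries of $G$ with coefficients in $\C[z^{-1}]$, and so has degree at most that of $G$. As we saw after (\ref{fibre}), this puts $p$ in the image of $\pi$. Theorem 1 is proved.
\hfill$\Box$
\bigskip

{\it Proof of the Corollary.}
A finite surjective morphism preserves dimension. For the second assertion, recall that an affine Poisson variety has finitely many symplectic leaves exactly when each of its irreducible closed Poisson subvarieties is generically symplectic. The leaves are then smooth locally closed subvarieties; see \cite{BG}.

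Suppose that $V$ is quasi-lisse, and let $Z\subseteq X_W$ be an irreducible closed Poisson subvariety. Then $\pi(Z)$ is such a subvariety of $X_V$, and $Z\to\pi(Z)$ is a generically \'etale Poisson map. So $Z$ is generically symplectic.

Conversely, suppose that $W$ is quasi-lisse, and let $Z\subseteq X_V$ be an irreducible closed Poisson subvariety. By Theorem 1, some irreducible component $Z'$ of $\pi^{-1}(Z)$ maps onto $Z$. The Hamiltonian vector fields of functions from $X_V$ preserve $\pi^{-1}(Z)$, and hence its reduced component $Z'$. Let $\Sigma$ be the leaf of $X_W$ that contains a dense open part of $Z'$, and let $x$ be a general point of $Z'$. Let $\Lambda\subseteq T_x^*\Sigma$ be the space of differentials of functions from $X_V$. The restriction map $\Lambda\to T_x^*Z'$ is onto, since $Z'\to Z$ is generically \'etale. The Poisson tensor of $\Sigma$ maps $\Lambda$ injectively into $T_xZ'$. Comparing dimensions, both maps are bijective. So the Poisson tensor is nondegenerate on $\Lambda$, and $Z$ is symplectic at $\pi(x)$.
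\hfill$\Box$
\bigskip

We end by describing what is missing for an arbitrary finite extension. First, we do not know whether $W$ must be $C_1$-cofinite over $V$. If it is, the construction of $\varphi$ applies without change, since $A$ and $Q$ played no role in it. Second, one has to exclude two-point functions of $\varphi$ that grow like $\exp(c|z|^\alpha)$ with $0<\alpha<1$. Equation (\ref{final}) does this in the situation of Theorem 1. We have no substitute for it in general.

\end{document}
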